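\documentclass[10pt]{amsart}
\usepackage{amsmath,amscd,amsthm,amssymb,eucal}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\lemref}[1]{Lemma~\ref{#1}}
\nc{\thmref}[1]{Theorem~\ref{#1}}
\nc{\secref}[1]{Sect.~\ref{#1}}
\nc{\corref}[1]{Corollary~\ref{#1}}
\nc{\propref}[1]{Proposition~\ref{#1}}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\BA}{{\mathbb A}}
\nc{\BP}{{\mathbb P}}
\nc{\CO}{{\mathcal O}}
\nc{\CE}{{\mathcal E}}
\nc{\CF}{{\mathcal F}}
\nc{\CG}{{\mathcal G}}
\nc{\CI}{{\mathcal I}}
\nc{\CJ}{{\mathcal J}}
\nc{\CK}{{\mathcal K}}
\nc{\CP}{{\mathcal P}}
\nc{\bC}{{\mathbf C}}
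\nc{\bD}{{\mathbf D}}
\nc{\bI}{{\mathbf I}}
\nc{\bK}{{\mathbf K}}
\nc{\bN}{{\mathbf N}}
\nc{\bT}{{\mathbf T}}
\nc{\QCoh}{\on{QCoh}}
\nc{\Coh}{\on{Coh}}
\nc{\IndCoh}{\on{IndCoh}}
\nc{\Ind}{\on{Ind}}
\nc{\Spec}{\on{Spec}}
\nc{\Funct}{\on{Funct}}
\nc{\fib}{\on{fib}}
\nc{\Tot}{\on{Tot}}
\nc{\colim}{\on{colim}}
\nc{\CMaps}{{\mathcal Maps}}
\nc{\uHom}{\underline{\on{Hom}}}
\nc{\Sch}{\on{DGSch}}
\nc{\DGCat}{\on{DGCat}_{\on{cont}}}
\nc{\cl}{{}^{cl}\!}
\nc{\Corr}[1]{\Sch_{\on{corr:all};#1}}
\nc{\afp}{{\on{afp}}}
\nc{\eafp}{{\on{eafp}}}
\nc{\fm}{{\on{fm}}}
\nc{\proj}{{\on{proj}}}
\nc{\eproj}{{\on{eproj}}}
\nc{\proper}{{\on{proper}}}

\begin{document}

\title{Ind-coherent sheaves without the Noetherian hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct the functor of ind-coherent sheaves on the category of correspondences between
arbitrary quasi-compact and quasi-separated DG schemes, over any ground ring. The !-pullback is
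continuous, and is defined for all morphisms essentially almost of finite presentation. We show
in what sense finite presentation is necessary, and we determine exactly which morphisms almost
of finite presentation satisfy universal !-descent.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\ssec{Why remove the Noetherian hypothesis?}

\sssec{}

In \cite{Ga}, Gaitsgory studies the category $\IndCoh(S)=\Ind(\Coh(S))$ for a Noetherian DG
scheme $S$ over a field of characteristic zero. The theory is organized around
\cite[Theorem 5.2.2]{Ga}. This theorem says that direct images along all morphisms, and
!-pullbacks along morphisms almost of finite type, form a single functor out of a category of
correspondences. In particular, it supplies coherent base change isomorphisms
$$g^!\circ f_*\simeq f'_*\circ (g')^!.$$
A second theorem, \cite[Theorem 8.2.2]{Ga}, says that the !-pullback satisfies h-descent.

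\sssec{}

Many spaces in geometric representation theory, starting with loop groups, are not Noetherian.
It does not help much to replace ``Noetherian'' by ``coherent'': coherent rings are not stable
under tensor products, so correspondences between coherent schemes cannot be composed.
One would like to have both theorems with no condition on the rings involved.

\medskip

The Noetherian hypothesis is used in \cite{Ga} in three ways. Compact generation by $\Coh(S)$
makes $f^!$ continuous for proper $f$. Compactification defines $f^!$ in general. Noetherian
induction proves that $f^!$ is conservative for surjective $f$. We shall need a substitute for
each of these.

\ssec{Earlier work}

\sssec{}

For DG schemes almost of finite type over a field of characteristic zero, the theory is developed
in detail in \cite{GR}. Versions in finite type over other bases can be found in
\cite[Lecture VIII]{Sch} and \cite[Sect. 9]{Zhu}. For classical Noetherian schemes and complexes
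bounded below, Nayak \cite{Na} extended the pseudo-functor $f^!$ to separated morphisms
essentially of finite type.

\sssec{}

Non-Noetherian schemes appear in \cite[Sect. 2]{Ga}, without the !-pullback, and in
\cite[Sect. 6]{Ras}. The closest work to ours is that of Cautis and Williams \cite{CW}. They
define $\IndCoh$ of a geometric stack as the left anticompletion of $\QCoh$, in the sense of
\cite[Sect. C.5.5]{SAG}; this generalizes the category of complexes of injectives used by Krause
\cite{Kr}. They study $f^!$ for proper morphisms, where it is a right adjoint. Without coherence
hypotheses, what they prove (as does Lurie for $\QCoh$ in \cite[Sect. 6.4]{SAG}) is that $f^!$
commutes with filtered colimits that are uniformly bounded below.

\medskip

The solid modules of Clausen and Scholze also carry a !-pullback with no Noetherian hypothesis,
see \cite{Man}. They form a different and much larger category, which we do not use.

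\ssec{What is proved here}

We work with all quasi-compact and quasi-separated DG schemes over a commutative ring. Our
category $\IndCoh(S)$ is the one of \cite{CW}, and it equals $\Ind(\Coh(S))$ if $S$ is Noetherian.

\sssec{Existence}

The main result is \thmref{t:main}. It makes $\IndCoh$ into a functor out of the category of
correspondences, with values in DG categories and \emph{continuous} functors. Direct images
are taken along all morphisms. The !-pullbacks are taken along all morphisms almost of finite
presentation, and more generally along their localizations. For Noetherian DG schemes and
morphisms almost of finite type, this is the statement of \cite[Theorem 5.2.2]{Ga}.

\sssec{The range of the !-pullback}

One may ask whether the condition on morphisms can be dropped as well. It cannot.
\thmref{t:sharp} shows that if $f^!$ is to be the right adjoint of $f_*$ whenever $f$ is separated and
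universally closed, then the class of morphisms almost of finite presentation admits no
enlargement. \propref{p:no go} shows that, even without this requirement, the !-pullback has no
extension to all morphisms.

\sssec{Descent}

\thmref{t:descent} says that a morphism almost of finite presentation satisfies universal !-descent
\emph{if and only if} the underlying morphism of classical schemes is descendable in the sense of
Mathew \cite{Ma1}. This gives h-descent over any base. Over a Noetherian base it gives a converse
to \cite[Theorem 8.2.2]{Ga}. Over a general base there are morphisms of universal !-descent that
are not h-covers.

\ssec{Contents of the paper}

\sssec{}

Part I is about individual functors. In \secref{s:IndCoh} we show that the anticompletion has a
stronger universal property than the one that defines it: the target category needs no t-structure.
This replaces compact generation, and in \secref{s:functors} it yields the continuity of $f^!$ for proper
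morphisms. \secref{s:geometry} contains the geometric lemmas. In \secref{s:proper descent} we prove
proper descent, with descendability in place of Noetherian induction.

\sssec{}

Part II is about correspondences. In \secref{s:corr} we prove the main theorem. We compactify only
inside projective spaces, and reach all other morphisms by descent. The limits of the !-pullback are
the subject of \secref{s:range}, and the descent theorem is proved in \secref{s:descent}.

\ssec{Conventions and standard facts}

\sssec{Categories}

We fix a non-zero commutative ring $k$. A DG category is a $k$-linear stable $\infty$-category, and
functors between DG categories are exact and $k$-linear. We write $\DGCat$ for presentable DG
categories and continuous (i.e., colimit-preserving) functors. Indexing is cohomological, and $\bC^+$ and
$\bC^b$ denote the objects bounded below and the bounded objects. We write $\CMaps$ for mapping
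complexes. Presheaves on large categories are formed in a larger universe.

\sssec{DG schemes}

A DG scheme is a derived scheme over $k$, modeled on simplicial commutative rings. \emph{All DG
schemes, including open subschemes, are quasi-compact and quasi-separated.} They form the category
$\Sch$. A morphism $f$ is called proper, integral or a closed embedding if its classical truncation $\cl f$
is. We write $L_f$ for the cotangent complex, and $A/\!/(a_1,\dots,a_r)$ for a derived quotient.

\medskip

We call a class of morphisms \emph{geometric} if it contains the isomorphisms and is stable under
composition, base change and passage to the diagonal. If such a class contains $g$ and $g\circ f$, then it
contains $f$; we refer to this as \emph{cancellation}. The subcategory defined by a geometric class has
fiber products, computed as in $\Sch$.

\sssec{Finiteness conditions}

An $A$-algebra $B$ is \emph{almost of finite presentation} (afp) if, for every $n$, the algebra
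$\tau^{\geq -n}(B)$ is compact among $A$-algebras in degrees $\geq -n$. We use the following facts
from \cite{SAG}.

\smallskip

\noindent(F1) The class $\afp$ is geometric and Zariski-local. If $f$ is afp, then $\cl f$ is finitely presented
and $L_f$ is almost perfect. An affine morphism $f$ is finite and afp if and only if $f_*(\CO)$ is almost perfect.
Between Noetherian DG schemes, afp means almost of finite type. See \cite[Chapters 4 and 5]{SAG}.

\smallskip

\noindent(F2) Direct image on $\QCoh$ is continuous, has finite cohomological amplitude, and satisfies base
change and the projection formula. Perfect complexes are compact generators of $\QCoh(S)$, and every object of
$\QCoh(S)^{\leq 0}$ is a filtered colimit of perfect objects of $\QCoh(S)^{\leq 0}$
\cite[Sects. 3.4.2 and 9.6.1]{SAG}.

\smallskip

\noindent(F3) Direct image along a proper afp morphism preserves almost perfect objects
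\cite[Theorem 5.6.0.2]{SAG}.

\smallskip

\noindent(F4) If $\CE$ is almost perfect, then on $\QCoh(S)^{\geq 0}$ the functor $\uHom(\CE,-)$ commutes
with filtered colimits and with flat pullback. (Approximate $\CE$ by perfect complexes.)

\sssec{Covers}  \label{sss:covers}

An \emph{h-cover} is an afp morphism $X\to Y$ such that every map $\Spec(V)\to Y$, with $V$ a valuation
ring, lifts to $X$ after a faithfully flat extension of valuation rings. Proper surjective afp morphisms are
h-covers.

\medskip

A \emph{covering class} is a class of surjective afp morphisms that contains the Zariski covers $\sqcup\, U_i\to Y$,
is stable under composition, base change and finite disjoint unions, and contains an afp morphism $f$ whenever
it contains some $f\circ g$. Membership of $X\to Y$ in a covering class can be checked after base change to
finitely many $Y_i$, provided that $\sqcup\, Y_i\to Y$ is in the class.

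\bigskip

\centerline{\bf Part I. Individual functors.}

\section{The category $\IndCoh$}  \label{s:IndCoh}

\ssec{A universal property}

\sssec{}

Let $\bC$ be a presentable DG category with a t-structure compatible with filtered colimits, and let
$\bD\in\DGCat$. Following \cite{CW}, we call a functor $\bC^+\to \bD$ \emph{almost continuous} if it preserves
the colimits of filtered diagrams in $\bC^{\geq 0}$. Such functors form a category $\Funct_{\on{ac}}(\bC^+,\bD)$.
No t-structure on $\bD$ is involved.

\begin{thm}  \label{t:universal}
For every DG scheme $S$ there exist $\IndCoh(S)\in \DGCat$ and an almost continuous functor
$\iota:\QCoh(S)^+\to \IndCoh(S)$ with the following properties.

\smallskip

\noindent{\em(a)} For every $\bD\in \DGCat$, composition with $\iota$ is an equivalence
$$\Funct_{\on{cont}}(\IndCoh(S),\bD)\to \Funct_{\on{ac}}(\QCoh(S)^+,\bD).$$

\noindent{\em(b)} The functor $\iota$ is fully faithful, and $\iota(\QCoh(S)^b)$ generates $\IndCoh(S)$ under colimits.

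\smallskip

\noindent{\em(c)} There is a t-structure on $\IndCoh(S)$ with $\IndCoh(S)^{\geq 0}=\iota(\QCoh(S)^{\geq 0})$.
\end{thm}

Point (a) determines the pair $(\IndCoh(S),\iota)$, and serves as our definition.

\ssec{Proof of \thmref{t:universal}}

\sssec{}

Let $\bC_0$ be a small DG category with a bounded t-structure. Then $\bI:=\Ind(\bC_0)$ has a t-structure with
$\bI^{\geq n}=\Ind(\bC_0^{\geq n})$ and $\bI^{\leq n}=\Ind(\bC_0^{\leq n})$. Hence restriction gives
equivalences\footnote{Here and below it is enough to treat exact functors. The $k$-linear case follows from the bar
construction, whose terms are categories of exact functors into the presentable categories
$\Funct^{\on{ex}}(\on{Perf}(k)^{\otimes m},\bD)$.}
\begin{equation}  \label{e:Ind}
\Funct_{\on{cont}}(\bI,\bD)\simeq \Funct_{\on{ac}}(\bI^+,\bD)\simeq \Funct(\bC_0,\bD).
\end{equation}

\sssec{Step 1}

Put $\bC=\QCoh(S)$. Choose an uncountable regular cardinal $\kappa$ such that the truncation functors preserve
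$\kappa$-compact objects of $\bC$, and let $\bC_0$ consist of the bounded $\kappa$-compact objects. The inclusion of
$\bC_0$ extends to a continuous t-exact functor $L:\bI\to \bC$. Its right adjoint $R$ is left t-exact and commutes with
$\kappa$-filtered colimits.

\medskip

The counit $LR(\CF)\to \CF$ is an isomorphism for $\CF\in \bC^+$. Indeed, this is clear on $\bC_0$. A bounded $\CF$ is a
$\kappa$-filtered colimit of $\kappa$-compact objects and hence, after truncating, of objects of $\bC_0$. Finally,
$R(\CF)\simeq \colim_n R(\tau^{\leq n}\CF)$, because the objects of $\bC_0$ are bounded above.

\medskip

Thus $L:\bI^+\to \bC^+$ has a fully faithful right adjoint. Let $\bN\subset \bI^+$ be its kernel.

\sssec{Step 2}

Let $\bK\subset \bI$ be the DG subcategory generated by $\bN$ under colimits. It is generated by a set, since
$\bN\cap \bI^{\geq 0}$ is accessible and closed under filtered colimits. Set
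$$\IndCoh(S):=\bI/\bK,\qquad \iota:=q\circ R|_{\bC^+},$$
where $q$ is the projection. For $\CG\in \bI^+$ the fiber of $\CG\to RL(\CG)$ lies in $\bN$, so $q\simeq \iota\circ L$ on $\bI^+$.

\medskip

By Step 1, the assignment $F\mapsto F\circ L$ identifies functors on $\bC^+$ with functors on $\bI^+$ that vanish on
$\bN$. If $F$ is almost continuous, so is $F\circ L$. The converse holds because a filtered diagram in $\bC^{\geq 0}$ is
the image under $L$ of a filtered diagram in $\bI^{\geq 0}$, obtained by applying $R$. In particular, $\iota$ is almost
continuous. By \eqref{e:Ind}, both sides in (a) are the category of continuous functors $\bI\to \bD$ that vanish on
$\bN$. This proves (a).

\sssec{Step 3}

Identify $\IndCoh(S)$ with the right orthogonal $\bK^\perp$. Since $L$ vanishes on $\bK$, the functor $R$ takes values in
$\bK^\perp$. So $\iota=R|_{\bC^+}$ is fully faithful. The objects of $\bC_0$ generate, and (b) follows.

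\medskip

Give $\IndCoh(S)$ the t-structure whose connective part is generated by $\iota(\bC_0^{\leq 0})$. Its coconnective part is
$\bK^\perp\cap \bI^{\geq 0}$, which contains $R(\bC^{\geq 0})$. For $\CG\in \bK^\perp\cap \bI^{\geq 0}$ the fiber of
$\CG\to RL(\CG)$ lies in $\bN\cap \bK^\perp=0$. This proves (c). \qed

\ssec{Comparison with other definitions}

From now on we regard $\QCoh(S)^+$ as a full subcategory of $\IndCoh(S)$. From \eqref{e:Ind} we obtain:

\begin{cor}  \label{c:compare}
Let $\bC_0\subset \QCoh(S)^b$ be a small DG subcategory, stable under truncations, such that
$\Ind(\bC_0^{\geq 0})\to \QCoh(S)^{\geq 0}$ is an equivalence. Then $\IndCoh(S)\simeq \Ind(\bC_0)$.
\end{cor}

If $S$ is Noetherian, this applies to $\bC_0=\Coh(S)$, by \cite[Proposition 1.2.4]{Ga}, whose proof does not use the
ground field. So we recover the category of \cite{Ga}.

\begin{rem}
Applied to t-exact functors, \thmref{t:universal}(a) gives the universal property of the left anticompletion
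\cite[Sect. C.5.5]{SAG}. So our definition agrees with that of \cite{CW}, where the universal property is used for functors
of bounded amplitude. We need more, because $f^!$ usually has unbounded amplitude.
\end{rem}

\section{The three basic functors}  \label{s:functors}

\ssec{Extension of functors}

\sssec{}  \label{sss:extension}

Call a functor $\QCoh(S_1)^+\to \QCoh(S_2)^+$ \emph{admissible} if it is left t-exact up to a shift, and is almost
continuous as a functor to $\QCoh(S_2)$. Its composition with $\iota$ is then almost continuous. So it extends uniquely to
a continuous functor $\IndCoh(S_1)\to \IndCoh(S_2)$, which we denote by the same symbol.

\medskip

This extension is homotopy coherent. Indeed, consider the $\infty$-category whose objects are the arrows $\iota$, and whose
morphisms are commutative squares formed by an admissible functor and a continuous one. By \thmref{t:universal}(a),
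forgetting the continuous functor is an equivalence onto the $\infty$-category of admissible functors. Natural
transformations also extend uniquely. Hence so do adjunctions and the base change maps that they induce.

\sssec{}

By (F2), all direct images are admissible. We obtain a functor
\begin{equation}  \label{e:covariant}
\IndCoh:\Sch\to \DGCat,\qquad f\mapsto f_*.
\end{equation}

Let $\fm$ be the class of flat monomorphisms. It contains open embeddings and localizations of rings. For $j\in \fm$ the functor
$j^*$ is admissible. Its extension is left adjoint to $j_*$, and $j^*\circ j_*\simeq \on{Id}$.

\medskip

Let $\proper$ be the class of morphisms that are proper \emph{and afp}. Both $\fm$ and $\proper$ are geometric.

\ssec{Proper morphisms}

On $\QCoh^+$ the following statements are known, see \cite[Sect. 6.4.1]{SAG} and \cite[Sect. 6]{CW}. We include the
short proofs.

\begin{prop}  \label{p:base change}
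For $p\in \proper$ the functor $p_*$ on $\IndCoh$ has a continuous right adjoint $p^!$. For a Cartesian square
$$
\CD
X' @>{g'}>> X \\
@V{f'}VV @VV{f}V \\
Y' @>{g}>> Y
\endCD
$$
the following base change maps are isomorphisms:

\smallskip

\noindent{\em(a)} $g^*\circ f_*\to f'_*\circ (g')^*$, if $g\in \fm$;

\smallskip

\noindent{\em(b)} $g'_*\circ (f')^!\to f^!\circ g_*$, if $f\in \proper$;

\smallskip

\noindent{\em(c)} $(g')^*\circ f^!\to (f')^!\circ g^*$, if $g\in \fm$ and $f\in \proper$.
\end{prop}

\begin{proof}
Let $f\in \proper$, and let $f^!$ be the right adjoint of $f_*$ on $\QCoh$. It is left t-exact up to a shift, by (F2).
For a perfect $\CP$ on $X$, the projection formula gives
\begin{equation}  \label{e:duality}
f_*(\CP^\vee\otimes f^!\CF)\simeq \uHom(f_*\CP,\CF).
\end{equation}
Here $f_*\CP$ is almost perfect, by (F3). By (F4) and (F2), $f^!$ is almost continuous. So $f^!$ is admissible, and its extension
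is a continuous right adjoint of $f_*$ on $\IndCoh$.

\medskip

It is enough to check (a)--(c) on $\QCoh^+$. Point (a) is the usual base change. Point (b) is obtained from the usual base
change by passing to right adjoints. The map in (c) is the composition
$$(g')^*f^!\to (g')^*f^!g_*g^*\simeq (g')^*g'_*(f')^!g^*\simeq (f')^!g^*.$$
So we must show that $(g')^*f^!\CF=0$ if $\CF\in \QCoh(Y)^+$ and $g^*\CF=0$. For $\CP$ perfect, \eqref{e:duality} and (F4) give
$$\CMaps((g')^*\CP,(g')^*f^!\CF)\simeq \Gamma(Y',g^*\uHom(f_*\CP,\CF))\simeq \CMaps(g^*f_*\CP,g^*\CF)=0.$$
The objects $(g')^*\CP$ generate $\QCoh(X')$, because $g'_*$ is conservative.
\end{proof}

\ssec{Zariski descent}

\begin{prop}  \label{p:Zariski}
The categories $\IndCoh$, with the functors $j^*$, satisfy descent for finite Zariski covers.
\end{prop}

\begin{proof}
We argue as in \cite[Proposition 4.2.1]{Ga}. Since $\IndCoh(\emptyset)=0$, it suffices to treat a cover $S=U_1\cup U_2$. The functor
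$$\IndCoh(S)\to \IndCoh(U_1)\underset{\IndCoh(U_1\cap U_2)}\times \IndCoh(U_2)$$
has a continuous right adjoint, the fiber product of the three direct images. The counit is an isomorphism by
\propref{p:base change}(a). The unit is an isomorphism on $\QCoh(S)^+$, and hence everywhere.
\end{proof}

\section{Morphisms essentially almost of finite presentation}  \label{s:geometry}

\ssec{Constructing closed embeddings}

\sssec{}  \label{sss:zero locus}

Let $\CE\in \QCoh(W)^{\leq -n}$ be perfect, where $n\geq 0$, and let $\sigma:\CE\to \CO_W$ be a map. Let $Z(\sigma)\to W$ be the
base change of the zero section of $\Spec_W(\on{Sym}(\CE))$ along the section given by $\sigma$. This is an afp closed embedding.
The object $\fib(\CO_W\to \CO_{Z(\sigma)})$ lies in degrees $\leq -n$, since the augmentation ideal of $\on{Sym}(\CE)$ does.

\medskip

To factor a morphism $z:T\to W$ through $Z(\sigma)$ is the same as to lift $\sigma$ to $\fib(\CO_W\to z_*\CO_T)$.

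\begin{lem}  \label{l:lift}
Every finitely presented closed subscheme $Z_0\subset \cl W$ is the classical truncation of an afp closed embedding $Z\to W$.
\end{lem}

\begin{proof}
The object $\CJ=\fib(\CO_W\to \CO_{Z_0})$ is connective, and $H^0(\CJ)$ is the ideal of $Z_0$. By (F2) there is a connective
perfect $\CE\to \CJ$ that is surjective on $H^0$. Take the zero locus of $\CE\to \CO_W$.
\end{proof}

\begin{prop}  \label{p:extend}
Let $j:U\to W$ be a flat monomorphism and $Z\to U$ an afp closed embedding. Then there is an afp closed embedding
$\overline Z\to W$ with $\overline Z\times_W U\simeq Z$ over $U$.
\end{prop}

\begin{proof}
We construct afp closed embeddings $W=W_0\leftarrow W_1\leftarrow\cdots$ and compatible maps $z_n:Z\to W_n$. Writing
$U_n=U\times_W W_n$, we require that
$$\CI_n:=\fib(\CO_{U_n}\to \CO_Z)\quad\text{and}\quad \CK_n:=\fib(\CO_{W_n}\to \CO_{W_{n+1}})$$
lie in degrees $\leq -n$. The condition on $\CI_0$ holds. We denote all base changes of $j$ by $j$.

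\medskip

Suppose that $W_n$ is given. By cancellation, $Z\to U_n$ is an afp closed embedding. So $\CI_n$ is almost perfect, and
$H^{-n}(\CI_n)$ is of finite type. Put $\CJ=\fib(\CO_{W_n}\to (z_n)_*\CO_Z)$. Then $j^*\CJ\simeq \CI_n$, since $j$ is a
monomorphism, and $j^*(\tau^{\leq -n}\CJ)\simeq \CI_n$, since $j$ is flat. By (F2) there is a perfect $\CE$ in degrees $\leq -n$,
with a map $\CE\to \CJ$, such that $j^*\CE\to \CI_n$ is surjective on $H^{-n}$.

\medskip

Let $W_{n+1}$ be the zero locus of $\CE\to \CO_{W_n}$. By \secref{sss:zero locus}, the map $z_n$ factors through $W_{n+1}$, and $\CK_n$ lies
in degrees $\leq -n$. The map $\CE\to \CJ$ factors through $\CK_n$, so $j^*\CK_n\to \CI_n$ is surjective on $H^{-n}$. Its cone is
$\CI_{n+1}$, which therefore lies in degrees $\leq -n-1$.

\medskip

Set $\overline Z=\Spec_W(\colim_n \CO_{W_n})$. Each truncation of this colimit agrees with that of $\CO_{W_n}$ for $n\gg 0$. So the colimit is
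almost perfect over $\CO_W$, and $\overline Z\to W$ is an afp closed embedding. Its pullback to $U$ is $Z$, because $\colim_n\CI_n=0$.
\end{proof}

\ssec{Three classes of morphisms}

\sssec{}

Let $\proj$ be the class of compositions of afp closed embeddings and projections $\BP^n_S\to S$. Let $\eproj$ be the class of
morphisms $p\circ j$ with $p\in \proj$ and $j\in \fm$.

\begin{defn}
A morphism $X\to Y$ is \emph{essentially almost of finite presentation} (eafp) if $X$ is covered by open subschemes $U$ such that
$U\to Y$ factors as a flat monomorphism followed by an afp morphism.
\end{defn}

For example, a morphism essentially of finite type between classical Noetherian schemes is eafp.

\begin{cor}  \label{c:classes}
The classes $\proj$ and $\eproj$ are geometric. A morphism is eafp if and only if it belongs to $\eproj$ Zariski-locally on the source.
In particular, the class $\eafp$ is stable under composition and base change.
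\end{cor}

\begin{proof}
Stability under base change is clear. The diagonal of $p\in \proj$ is an afp closed embedding, and the diagonal of $p\circ j$ is a base
change of it. To see that $\eproj$ is stable under composition, it suffices to rewrite $j\circ p$ as $\overline p\circ j'$, where $p$ is one of
the two kinds of generators of $\proj$ and $\overline p$ is of the same kind. For a projection this is evident, and for a closed embedding it is
\propref{p:extend}.

\medskip

Locally on the source, an afp morphism to $Y$ is an afp closed embedding into $\BA^n_V\subset \BP^n_Y$, with $V\subset Y$ affine open,
followed by the projection. This gives the second assertion.
\end{proof}

\sssec{}

We also need a form of Chow's lemma.

\begin{lem}  \label{l:Chow}
Let $Y$ be a DG scheme, and $X_0\to \cl Y$ a proper and finitely presented morphism of classical schemes.

\smallskip

\noindent{\em(a)} There is $Y'\to Y$ in $\proj$ with a surjection $\cl Y'\to X_0$ over $\cl Y$.

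\smallskip

\noindent{\em(b)} If $X_0=\cl X$ with $X$ afp over $Y$, there is a surjection $Z\to X$ in $\proj$ such that $Z\to Y$ is also in $\proj$.
\end{lem}

\begin{proof}
By Noetherian approximation and the classical Chow lemma \cite[Tag 0200]{St}, there is a finitely presented closed subscheme
$Z_0\subset \BP^n_{X_0}$ that surjects onto $X_0$, such that $Z_0\to \BP^n_{\cl Y}$ is a closed embedding. For (a), apply
\lemref{l:lift} in $\BP^n_Y$. For (b), apply it in $\BP^n_X$. The resulting $Z\to \BP^n_Y$ is a closed embedding, and is afp by cancellation.
\end{proof}

\section{Descendability and proper descent}  \label{s:proper descent}

\ssec{Descendable morphisms}

\sssec{}

For a collection of objects, let $\langle-\rangle$ denote the thick subcategory that it generates. For $f:X\to Y$, the subcategory
$\langle f_*\QCoh(X)\rangle$ is a tensor ideal of $\QCoh(Y)$, by the projection formula. So if it contains an algebra, it contains all modules over
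this algebra. The morphism $f$ is \emph{descendable} if this ideal contains $\CO_Y$. Equivalently, $f_*\CO_X$ is descendable in the sense
of \cite[Definition 3.18]{Ma1}.

\begin{lem}  \label{l:descendable}
The following conditions on $f:X\to Y$ are equivalent:

\smallskip

\noindent{\em(i)} $\cl f$ is descendable;

\smallskip

\noindent{\em(ii)} $H^0(\CO_Y)\in \langle f_*\QCoh(X)\rangle$;

\smallskip

\noindent{\em(iii)} $\QCoh(Y)^b=\langle f_*\QCoh(X)^b\rangle$.

\smallskip

\noindent The afp morphisms that satisfy these conditions form a covering class.
\end{lem}

\begin{proof}
Each of (i) and (iii) implies (ii). Assume (ii), and let $\CF\in \QCoh(Y)^b$. The cohomology sheaves of $\CF$ are modules over $H^0(\CO_Y)$. So
$\CF$ is a retract of an iterated cone $\CP$ of objects $f_*\CG$.

\medskip

We claim that for every $n$ there is a map $\CP\to \CP'$, with fiber in degrees $\leq -n$, where $\CP'$ is an iterated cone of objects of
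$f_*\QCoh(X)^+$. For $\CP=f_*\CG$, truncate $\CG$ and use (F2). For $\CP=\on{Cone}(\CP_1\to \CP_2)$, first choose $\CP_2\to \CP'_2$. Then choose
$\CP_1\to \CP'_1$ with fiber in degrees so low that it has no non-zero maps to $\CP'_2$. The map $\CP_1\to \CP'_2$ factors through $\CP'_1$, and we take
$\CP'=\on{Cone}(\CP'_1\to \CP'_2)$. This proves the claim. For $n\gg 0$ the retraction $\CP\to \CF$ factors through $\CP'$, so $\CF$ is a retract of $\CP'$.

\medskip

The dual argument gives, for every $n$, a map $\CP''\to \CP'$ with cone in degrees $\geq n$, where $\CP''$ is an iterated cone of objects of
$f_*\QCoh(X)^b$. For $n\gg 0$ the map $\CF\to \CP'$ lifts to $\CP''$. This proves (iii).

\medskip

Condition (ii) is stable under base change along any $g:Y'\to Y$, because $H^0(\CO_{Y'})$ is a module over $g^*H^0(\CO_Y)$. So (ii) implies (iii) for
$X\times_Y\cl Y\to \cl Y$. A bounded object on $X\times_Y\cl Y$ is an iterated cone of direct images from $\cl X$, and (i) follows.

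\medskip

Condition (iii) is stable under composition. Zariski covers satisfy (ii), by the Mayer--Vietoris sequence. Surjectivity follows by base change to
points. The remaining axioms of a covering class are clear.
\end{proof}

\sssec{}

For affine morphisms the next statement is contained in \cite[Theorem 5.5]{Ma2}, where a truncation argument is also used.

\begin{prop}  \label{p:h descendable}
Every h-cover satisfies the conditions of \lemref{l:descendable}.
\end{prop}

\begin{proof}
We may assume that $Y$ is affine and that $k=\mathbb Z$. By \cite[Theorem 6.4]{Ry}, the morphism $\cl f$ is the classical base change of an h-cover $f_0$ of
Noetherian schemes. An h-cover of Noetherian schemes is descendable \cite[Proposition 11.25]{BS}. By \lemref{l:descendable}, the derived base
change of $f_0$ to $\cl Y$ satisfies (i). Its classical truncation is $\cl f$.
\end{proof}

\ssec{Proper descent}

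\sssec{}

Let $f:X\to Y$ be in $\proper$. The image of $f$ is closed and constructible, so its complement $j:\Omega\to Y$ is quasi-compact. Put
$\IndCoh(Y)_{f(X)}=\ker(j^*)$. Let $X^\bullet/Y$ be the \v{C}ech nerve of $f$. Passing to right adjoints in \eqref{e:covariant} gives a cosimplicial
category $\IndCoh^!(X^\bullet/Y)$.

\begin{prop}  \label{p:proper descent}
The functor $\IndCoh(Y)_{f(X)}\to \Tot(\IndCoh^!(X^\bullet/Y))$ is an equivalence.
\end{prop}

\begin{proof}
The functor $f_*$ takes values in $\ker(j^*)$, by \propref{p:base change}(a). As in \cite[Proposition 8.2.3]{Ga}, we use the Barr--Beck--Lurie theorem, in the form
\cite[Corollary 4.7.5.3]{HA}. It gives the equivalence if $f^!$ is continuous, satisfies the base change property of \propref{p:base change}(b), and is conservative on
$\ker(j^*)$. So it remains to show that the image of $f_*$ generates $\ker(j^*)$.

\medskip

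The functor $\fib(\on{Id}\to j_*j^*)$ is a continuous projection onto $\ker(j^*)$, and it preserves $\QCoh(Y)^b$. By \thmref{t:universal}(b), $\ker(j^*)$ is generated by the
objects of $\QCoh(Y)^\heartsuit$ supported on $f(X)$. Choose a finitely presented closed subscheme $Z\subset \cl Y$ with support $f(X)$. Each of these objects is the
increasing union of its subsheaves killed by powers of the ideal of $Z$, and $\iota$ preserves this colimit. So $\ker(j^*)$ is generated by the direct images of objects
of $\QCoh(Z)^\heartsuit$.

\medskip

Now $X\times_Y Z\to Z$ is an h-cover. By \propref{p:h descendable} it satisfies condition (iii) of \lemref{l:descendable}. Hence our generators lie in
$\langle f_*\QCoh(X)^b\rangle$.
\end{proof}

\bigskip

\centerline{\bf Part II. Correspondences and descent.}

\section{$\IndCoh$ on the category of correspondences}  \label{s:corr}

\ssec{Statement of the theorem}

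\sssec{}

Let $E$ be a class of morphisms that contains the isomorphisms and is stable under composition and base change. As in \cite[Sect. 5.1]{Ga}, let $\Corr{E}$ be the
$\infty$-category whose objects are DG schemes, and whose morphisms from $X$ to $Y$ are diagrams
\begin{equation}  \label{e:corr}
X\overset{g}\longleftarrow Z\overset{f}\longrightarrow Y,\qquad g\in E.
\end{equation}
Composition is by fiber product. We call \eqref{e:corr} \emph{vertical} if $g$ is invertible, and \emph{horizontal} if $f$ is.

\sssec{}

We use the following theorem of Cnossen, Lenz and Linskens. It is \cite[Theorem A]{CLL}, applied to $\DGCat$ with $1$-morphisms and $2$-morphisms reversed. For earlier
versions, see \cite[Chapter 7]{GR} and \cite[Appendix A.5]{Man}.

\begin{thm}  \label{t:CLL}
Let $I,P\subset E$ be geometric classes. Assume that every morphism in $E$ has the form $p\circ j$ with $p\in P$ and $j\in I$, and that $I\cap P$ consists of monomorphisms.
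Let $\Sch\to \DGCat$, $f\mapsto f_*$, be a functor. Assume that $j_*$ has a left adjoint $j^*$ for $j\in I$, that $p_*$ has a continuous right adjoint $p^!$ for $p\in P$, and that the
three base change maps of \propref{p:base change} (with $I,P$ in place of $\fm,\proper$) are isomorphisms.

\smallskip

Then this functor extends uniquely to the $(\infty,2)$-category of correspondences attached to $(I,P,E)$, whose underlying $(\infty,1)$-category is $\Corr{E}$. The extension sends
\eqref{e:corr}, with $g=p\circ j$, to $f_*\circ j^*\circ p^!$.
\end{thm}

By uniqueness, these extensions are compatible with shrinking the triple $(I,P,E)$. In particular, taking $I$ or $P$ to consist of the isomorphisms, we obtain from \eqref{e:covariant} the functors
$$\IndCoh_{\proper}:\Corr{\proper}\to \DGCat\quad\text{and}\quad \IndCoh_{\fm}:\Corr{\fm}\to \DGCat.$$
They encode the adjoints $p^!$ and $j^*$, respectively, together with their base change isomorphisms.

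\sssec{}

Here is the main result of the paper.

\begin{thm}  \label{t:main}
There is a canonical functor
$$\IndCoh_{\eafp}:\Corr{\eafp}\to \DGCat$$
with compatible identifications of its restrictions:

\smallskip

\noindent{\em(a)} to $\Corr{\proper}$ with $\IndCoh_{\proper}$;

\smallskip

\noindent{\em(b)} to $\Corr{\fm}$ with $\IndCoh_{\fm}$;

\smallskip

\noindent{\em(c)} to the vertical morphisms with the functor \eqref{e:covariant}.
\end{thm}

Thus every eafp morphism $g$ has a continuous pullback $g^!$. It is compatible with composition and satisfies base change against all direct images. It is the right adjoint of $g_*$ if $g$ is
proper and afp, and the left adjoint of $g_*$ if $g$ is a flat monomorphism.

\ssec{Enlarging the horizontal class by descent}

\sssec{}

The next lemma combines the computation of \cite[Proposition 6.2.4]{Ga} with a descent argument of the kind used in \cite[Appendix A.5]{Man}.

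\medskip

Let $E_0\subset E$, where $E_0$ is geometric. Suppose that the subcategory $\Sch_{E_0}\subset \Sch$ carries a Grothendieck pretopology, and that every $Z\to X$ in $E$ admits a covering
$\{Z_i\to Z\}$ with all $Z_i\to X$ in $E_0$. Let $u:\Corr{E_0}\to \Corr{E}$ be the inclusion. We say that a functor on $\Corr{E_0}$ \emph{satisfies descent} if its restriction to
$(\Sch_{E_0})^{\on{op}}$ does.

\begin{lem}  \label{l:glue}
Let $F:\Corr{E_0}\to \DGCat$ satisfy descent. Then the right Kan extension $\on{RKE}_u(F)$ exists, and $\on{RKE}_u(F)\circ u\to F$ is an isomorphism. Every extension of $F$ to
$\Corr{E}$ is canonically isomorphic to $\on{RKE}_u(F)$.
\end{lem}

\begin{proof}
The value of $\on{RKE}_u(F)$ at $X$ is the limit of $F(Y)$ over the comma category of correspondences \eqref{e:corr}. The horizontal and the vertical morphisms form a factorization system
\cite[Proposition 4.9]{HHLN}, and the two categories of correspondences have the same vertical morphisms. Hence the inclusion of the full subcategory of horizontal correspondences into the comma
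category has a right adjoint. It sends \eqref{e:corr} to $X\leftarrow Z=Z$. The limit may therefore be computed over this subcategory.

\medskip

This subcategory is opposite to the category of elements of the presheaf $h^E_X$ on $\Sch_{E_0}$ that sends $Z$ to the space of morphisms $Z\to X$ in $E$. The representable presheaf $h_X$ maps to
$h^E_X$ by a monomorphism, which is locally surjective by assumption. So this map becomes an isomorphism after sheafification. Since $F$ satisfies descent, the limit exists and equals $F(X)$.

\medskip

If $G\circ u\simeq F$, the induced map $G\to \on{RKE}_u(F)$ is an isomorphism after composition with $u$. As $u$ is essentially surjective, it is an isomorphism.
\end{proof}

\ssec{Proof of \thmref{t:main}}

\sssec{Step 1}

By \corref{c:classes} and \propref{p:base change}, we can apply \thmref{t:CLL} to the functor \eqref{e:covariant} and the triple $(\fm,\proj,\eproj)$. We obtain a functor $F$ on $\Corr{\eproj}$. It extends
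$\IndCoh_{\fm}$, and it agrees with $\IndCoh_{\proper}$ on $\Corr{\proj}$.

\sssec{Step 2}

Take $E_0=\eproj$ and $E=\eafp$, with finite Zariski covers as coverings. The hypotheses of \lemref{l:glue} hold by \corref{c:classes} and \propref{p:Zariski}. We define $\IndCoh_{\eafp}$ to be the right Kan
extension of $F$. It extends $F$, so it satisfies (b) and (c).

\sssec{Step 3}

Now take $E_0=\proj$ and $E=\proper$, with the surjective morphisms in $\proj$ as coverings. The condition on the classes holds by \lemref{l:Chow}(b). The restriction of $F$ to $\Corr{\proj}$ satisfies descent, by
\propref{p:proper descent}. Both $\IndCoh_{\proper}$ and the restriction of $\IndCoh_{\eafp}$ extend it to $\Corr{\proper}$. By \lemref{l:glue} they are canonically isomorphic as extensions. This proves (a). \qed

\section{How far does the !-pullback extend?}  \label{s:range}

\ssec{Necessity of finite presentation}

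\sssec{}

In \cite[Theorem 5.2.2]{Ga}, the functor $f^!$ is the right adjoint of $f_*$ for every proper horizontal morphism $f$. Outside finite type, the natural substitute for ``proper'' is ``separated and
universally closed''. For affine morphisms this means ``integral''. The requirement that these right adjoints be continuous already determines the horizontal class.

\begin{thm}  \label{t:sharp}
Let $E$ be a geometric class that contains $\afp$.

\smallskip

\noindent{\em(a)} Suppose that $f_*$ has a continuous right adjoint on $\IndCoh$ for every closed embedding $f\in E$. Then every $f\in E$ with $\cl f$ of finite type is afp.

\smallskip

\noindent{\em(b)} Suppose that the same holds for every integral $f\in E$. Then $E=\afp$.
\end{thm}

\begin{rem}
This is consistent with \thmref{t:main}. The class $\eafp$ contains flat closed embeddings that are not finitely presented, and for these $f^!$ is the left adjoint of $f_*$ rather than the right one. Such
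embeddings do not occur between Noetherian DG schemes. We do not know whether the hypothesis of (a) implies the conclusion of (b).
\end{rem}

\ssec{Proof of \thmref{t:sharp}}

By cancellation, $E$ is stable under restriction to open subschemes of the source and target. So we may assume that $f$ is a map $X=\Spec(B)\to Y=\Spec(A)$.

\sssec{Step 1}

Suppose that $f_*$ has a continuous right adjoint. By \thmref{t:universal}(c) and adjunction, this right adjoint preserves coconnective objects, and on them it is given by $\CMaps_A(B,-)$. Since $\iota$ is fully
faithful and almost continuous, $\CMaps_A(B,-)$ commutes with filtered colimits in $\QCoh(Y)^{\geq 0}$. This says that $B$ is an almost perfect $A$-module. So $f$ is afp, by (F1).

\medskip

Thus, under the hypothesis of (a), all closed embeddings in $E$ are afp. If $\cl f$ is of finite type, then $f$ factors through a closed embedding $X\to \BA^n_Y$, which lies in $E$ by cancellation. This proves (a).

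\medskip

From now on we assume the hypothesis of (b). Then all integral morphisms in $E$ are afp. In particular, the diagonal of $f$ is afp.

\sssec{Step 2}

Call a morphism $h$ of affine DG schemes \emph{special} if $h\in E$, the map $\cl h$ is a monomorphism of classical schemes, and $L_h$ lies in degrees $\leq -2$. We reduce (b) to the case of special morphisms.

\medskip

The ideal of the diagonal of $\cl f$ is generated by finitely many elements $b_i\otimes 1-1\otimes b_i$. Replacing $f$ by $(b_i):X\to \BA^n_Y$, we may assume that $\cl f$ is a monomorphism. The complex $L_f[1]$ is
the cotangent complex of the diagonal. So $L_f$ is almost perfect, and it lies in degrees $\leq -1$. The map $B\to B\otimes_A B$, $b\mapsto 1\otimes b$, is an isomorphism on $H^0$. If $J$ is its fiber, the
Hurewicz map \cite[Proposition 25.3.6.1]{SAG} gives
$$H^0(J)\simeq H^{-1}(L_{B\otimes_AB/B}),$$
and this module is finitely generated.

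\medskip

Write $B$ as a filtered colimit of compact $A$-algebras $B_\alpha$. For some $\alpha$, generators of $H^0(J)$ lift to elements $c_1,\dots,c_r$ in $H^0$ of the fiber of $B_\alpha\to D:=B\otimes_AB_\alpha$. They define a map
$$C:=B_\alpha/\!/(c_1,\dots,c_r)\to D,\qquad L_{D/C}\simeq \on{Cone}(D^r[1]\to L_f\otimes_BD).$$
So $L_{D/C}$ is almost perfect and lies in degrees $\leq -1$. By the choice of the $c_i$, its base change to $B\otimes_AB$ lies in degrees $\leq -2$.

\medskip

Let $s:X\to \Spec(D)$ be given by $D\to B\otimes_AB\to B$. It is a section of an afp morphism, and hence is afp. Let $x\in X$. By Nakayama's lemma, $H^{-1}(L_{D/C})$ vanishes on an affine neighborhood $W$ of
$s(x)$. Near $x$, the morphism $f$ factors as
$$s^{-1}(W)\overset{s}\longrightarrow W\overset{h}\longrightarrow \Spec(C)\to Y,$$
and the outer arrows are afp. The map $W\to X\to Y$ is in $E$, so $h\in E$ by cancellation. The map $\cl h$ is a monomorphism, because $\cl W\to \cl\Spec(B_\alpha)$ is. Thus $h$ is special.

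\sssec{Step 3}

We show that a special morphism $h:W\to T$ has open image.

\medskip

Let $T'$ be the spectrum of the product of all residue fields of $T$. Its local rings are fields, so a monomorphism from a classical affine scheme to $T'$ is a closed embedding. The base change of $h$ to $T'$ is therefore
afp, and its image is constructible. Constructibility can be checked after a quasi-compact surjection, so $h(W)$ is constructible.

\medskip

Suppose that $h(W)$ is not stable under generization. Then there is a valuation ring $V$ over $T$ such that the preimage of $h(W)$ in $\Spec(V)$ is non-empty and misses the generic point. A non-empty constructible subset
of $\Spec(V)$ contains a smallest prime. Localizing at this prime, we may assume that the preimage is the closed point, and that $V$ is not a field.

\medskip

Let $\Spec(V')$ be the classical truncation of $W\times_T\Spec(V)$. It has a single point, whose residue field is that of $V$. So every element of $V'$ is the sum of a nilpotent and an element coming from $V$. Thus $V'$ is
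integral over $V$, and the base change of $h$ to $V$ is afp. A finite monomorphism is a closed embedding, so $V'=V/\mathfrak a$ for a finitely generated proper ideal $\mathfrak a$. The condition on $L_h$ gives
$\mathfrak a=\mathfrak a^2$. Hence $\mathfrak a=0$ and $\Spec(V)$ is a point, which is a contradiction.

\sssec{Step 4}

Special morphisms are stable under base change to affine DG schemes, and under restriction to affine open subschemes of the source. By Step 3, a special morphism $h$ is universally open. So $W\to h(W)$ is a universal
homeomorphism, and hence is integral \cite[Tag 04DF]{St}. It lies in $E$, so it is afp. Therefore $h$ is afp. \qed

\ssec{There is no !-pullback along all morphisms}

The next statement assumes neither adjunction nor base change for the new functors.

\begin{prop}  \label{p:no go}
There is no functor $\Sch^{\on{op}}\to \DGCat$, even at the level of homotopy categories, that agrees on afp morphisms with the !-pullback of \thmref{t:main}.
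\end{prop}

\begin{proof}
Let $K$ be a field over $k$. Put $R=K[x_1,x_2,\dots]$ and $X=\Spec(R)$. A perfect complex on $X$ is the flat pullback of one on some $\BA^n_K$, so perfect complexes are stable under truncations. By \corref{c:compare},
$\IndCoh(X)=\QCoh(X)$.

\medskip

Suppose that the functor exists. Let $p:X\to \Spec(K)$ be the projection and $i$ the zero section. Set $\omega=p^!(K)$ and $N=i^!(\CO_X)$. By continuity,
\begin{equation}  \label{e:swindle}
N\otimes_R\omega\simeq i^!p^!(K)\simeq K.
\end{equation}

For each $n$, the map $p$ factors through the projection $\pi:X=\BA^n\times X'\to X'$ that forgets $x_1,\dots,x_n$. By Serre duality on $\BP^n$ we have $\pi^!\simeq \pi^*[n]$. So each $H^b(\omega)$ is flat over
$K[x_1,\dots,x_n]$ for all $n$, and hence over $R$.

\medskip

The map $i$ factors through the afp embedding $a_n:X_n\to X$ of the hyperplane $x_n=0$, and $a_n^!(\CO_X)\simeq \CO_{X_n}[-1]$. So $x_n$ acts by zero on $H^*(N)$. Moreover, $X_n\simeq X$ as pointed
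schemes, so $N\simeq N[-1]$ as complexes of $k$-modules. The K\"unneth formula now gives
$$H^m(N\otimes_R\omega)\simeq \bigoplus_{a+b=m}H^a(N)\otimes_K\left(H^b(\omega)\otimes_RK\right).$$
This is either zero for all $m$ or non-zero for all $m$, which contradicts \eqref{e:swindle}.
\end{proof}

\section{Descent}  \label{s:descent}

\ssec{The morphisms of universal !-descent}

\sssec{}

Call an afp morphism $f:X\to Y$ a \emph{!-cover} if, for every base change $X'\to Y'$ of $f$, the !-pullback
$$\IndCoh(Y')\to \Tot(\IndCoh^!(X'{}^\bullet/Y'))$$
is an equivalence.

\medskip

For any presheaf, the morphisms of universal descent include those that have a section, are stable under composition, and include $f$ if they include $f\circ g$; see \cite[Lemma 3.1.2]{LZ}. A !-cover is surjective, by base change
to points. Together with \propref{p:Zariski}, this shows that the !-covers form a covering class.

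\begin{thm}  \label{t:descent}
An afp morphism $f$ is a !-cover if and only if $\cl f$ is descendable.
\end{thm}

A morphism of finite type between classical Noetherian schemes is descendable if and only if it is an h-cover \cite[Theorem 11.26]{BS}. With \propref{p:h descendable}, we obtain:

\begin{cor}
Every h-cover is a !-cover. If the target is Noetherian, every !-cover is an h-cover.
\end{cor}

To prove the theorem, we first treat h-covers. We then reduce the general case to one explicit family of morphisms, for which we compute both conditions.

\ssec{The case of h-covers}

\begin{prop}  \label{p:h}
Every h-cover $f:X\to Y$ is a !-cover.
\end{prop}

\begin{proof}
Surjections in $\proper$ are !-covers, by \propref{p:proper descent} and \thmref{t:main}(a). We may assume that $Y$ is affine. By \cite[Theorem 3.12]{Ry}, there is a proper finitely presented surjection $X_0\to \cl Y$ that lifts
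to $\cl X$ Zariski-locally on $X_0$. Pull $f$ back to the $Y'$ of \lemref{l:Chow}(a), and then to small affine open subschemes of $Y'$. In this way we may assume that $Y$ is affine, and that $\cl f$ has a section that lands in an
affine open $X_1\subset X$.

\medskip

This section is a finitely presented closed subscheme of $\cl X_1$. By \lemref{l:lift}, it is the truncation of an afp closed embedding $Z\to X_1$. The map $Z\to Y$ is afp and is an isomorphism on classical truncations. So it is a
surjection in $\proper$, and it factors through $f$.
\end{proof}

\ssec{Reduction to elementary morphisms}

\sssec{}

An \emph{elementary morphism} is one of the form
\begin{equation}  \label{e:elementary}
e:\Spec(A[t^{-1}])\sqcup \Spec(A/\!/s)\to \Spec(A),
\end{equation}
where $t,s\in H^0(A)$ and $t$ divides $s$.

\begin{prop}  \label{p:reduction}
Let $\tau$ and $\tau'$ be covering classes that contain the h-covers. If every elementary morphism in $\tau$ lies in $\tau'$, then $\tau\subset \tau'$.
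\end{prop}

The proof uses Robinson's theorem \cite{Ro}: the theory of algebraically closed, non-trivially valued fields eliminates quantifiers in the language of rings with the relation $v(a)\leq v(b)$. Its use for lifting valuations is
familiar from the theory of valuation spectra \cite{HK}.

\begin{proof}
Let $f:X\to Y$ be in $\tau$. We may assume that $Y=\Spec(A)$ and $X$ are affine. Say that a homomorphism $\phi:H^0(A)\to V$ to a valuation ring \emph{lifts} if it lifts to $X$ after an extension of $V$.

\medskip

\noindent{\it Step 1.} The map $\phi$ lifts if and only if the finitely many equations of $\cl X$ have a solution in an extension of $V$. We may take the fraction field of this extension to be algebraically closed and non-trivially valued.
By Robinson's theorem, there is a finite set $\Sigma\subset H^0(A)$ such that whether $\phi$ lifts depends only on the divisibility relations among the $\phi(a)$, $a\in \Sigma$.

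\medskip

For $a,b\in H^0(A)$, the spectra of $A[u]/\!/(a-ub)$ and $A[u]/\!/(b-ua)$ together form an h-cover of $Y$. So we may assume that any two elements of $\Sigma$ satisfy $a=ub$, in some order and for some $u$. Then $\phi(b)$ always
divides $\phi(a)$, while $\phi(a)$ divides $\phi(b)$ exactly when $\phi(b)=0$ or $\phi(u)$ is a unit. Passing to a further h-cover of the same kind, we may order the finitely many elements $b$ and $u$ by divisibility. We have reached
the following situation:

\smallskip

\noindent$(*_m)$ There are elements $t_1\mid t_2\mid\cdots\mid t_m$ of $H^0(A)$ such that whether $\phi$ lifts depends only on which $\phi(t_i)$ are units and which are zero.

\medskip

\noindent{\it Step 2.} We show by induction on $m$ that $(*_m)$ implies $f\in \tau'$. If $m=0$, all $\phi$ behave alike. Since $f$ is surjective, it is an h-cover.

\medskip

Let $m>0$, and let $e:Y'\to Y$ be the morphism \eqref{e:elementary} with $t=t_1$ and $s=t_m$. The base changes of $f$ to the two pieces of $Y'$ satisfy $(*_{m-1})$. So the base change of $f$ along $e$ lies in $\tau'$.

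\medskip

If $\phi$ does not factor through $e$, then all the $\phi(t_i)$ are non-zero non-units. So either all such $\phi$ lift, or none does. In the first case $X\sqcup Y'\to Y$ is an h-cover. The base change of $f$ along it lies in $\tau'$,
since over $X$ it has a section. Hence $f\in \tau'$.

\medskip

In the second case the base change of $e$ along $f$ is an h-cover. Since $f\in \tau$, we get $e\in \tau$, and hence $e\in \tau'$. Again $f\in \tau'$.
\end{proof}

\ssec{The elementary case}

By \lemref{l:descendable} and Propositions \ref{p:h descendable} and \ref{p:h}, both classes in \thmref{t:descent} are covering classes that contain the h-covers. So the theorem follows from \propref{p:reduction} and the
next statement.

\begin{prop}  \label{p:elementary}
Let $e$ be as in \eqref{e:elementary}, and put $R=H^0(A)$. The following are equivalent:

\smallskip

\noindent{\em(i)} $s^r\in \bigcap_n t^nR$ for some $r\geq 1$;

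\smallskip

\noindent{\em(ii)} $\cl e$ is descendable;

\smallskip

\noindent{\em(iii)} $e$ is a !-cover.
\end{prop}

The proof takes up the remainder of this subsection. Write $\Gamma_A=\fib(A\to A[t^{-1}])$, and similarly $\Gamma_R$.

\sssec{Equivalence of (i) and (ii)}

Assume (i). Then $s^r$ kills every $t$-power torsion $R$-module. So the two cohomology modules of $\Gamma_R$ are iterated extensions of $R/s$-modules. Since $R$ is an extension of $R[t^{-1}]$ by $\Gamma_R$, we get (ii).

\medskip

Conversely, the complexes $M$ such that a power of $s$ acts by zero on $\Gamma_R\otimes_RM$ form a thick subcategory. It contains all complexes over $R[t^{-1}]$ and over $R/s$. So (ii) implies that some $s^r$ acts by zero on $\Gamma_R$.
Then it acts by zero on $\Gamma_R\otimes_RR/\!/t^n\simeq R/\!/t^n$ for all $n$, which gives (i).

\sssec{A criterion for descent}

Let $Y$ be a DG scheme over $\Spec(A)$, and let $X=U\sqcup Z\to Y$ be the base change of $e$. Thus $U$ is the locus where $t$ is invertible. Let $O\subset U$ be the locus where $s$ is invertible. Consider
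$$\Phi:\IndCoh(Y)\to \bT:=\Tot(\IndCoh^!(X^\bullet/Y)).$$

For an open $j:\Omega\to Y$, call an object \emph{$\Omega$-local} if it lies in the image of $j_*$, and \emph{$\Omega$-torsion} if it is killed by $j^*$. We use the same words on afp $Y$-schemes. Every object is an extension of a local object by a
torsion object, and there are no maps from torsion objects to local ones. By \thmref{t:main}, all !-pullbacks preserve both kinds of objects. So $\bT$ has the same decomposition, defined termwise, and $\Phi$ respects it.

\begin{lem}  \label{l:criterion}
The functor $\Phi$ is an equivalence if and only if $\CMaps(\CF,\CG)=0$ in $\IndCoh(Y)$ whenever $\CF$ is $O$-local and $\CG$ is $U$-torsion.
\end{lem}

\begin{proof}
We make three observations.

\smallskip

(1) For $\Omega\subset U$, the functor $\Phi$ is an equivalence on $\Omega$-local objects, because $X\to Y$ has a section over $\Omega$.

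\smallskip

(2) The functor $\Phi$ is an equivalence on $O$-torsion objects. Indeed, the $O$-torsion objects form a presheaf on afp $Y$-schemes. It satisfies universal descent for $Z\to Y$, by \propref{p:proper descent}, and hence for $X\to Y$.

\smallskip

(3) For $\CF$ and $\CG$ as in the lemma, $\CMaps(\Phi\CF,\Phi\CG)=0$. Indeed, each term of $X^\bullet/Y$ is a disjoint union of pieces that map to $Z$ or to $U$. The pullback of $\CF$ vanishes on the former, and that of $\CG$ on the latter.

\medskip

Necessity follows from (3). Conversely, assume the vanishing. We check that $\Phi$ induces an isomorphism on $\CMaps(\CF,\CG)$ for arbitrary $\CF$ and $\CG$. If $\CG$ is $U$-local, we may replace $\CF$ by its $U$-local part and apply (1). If $\CG$ is
$U$-torsion, then it is $O$-torsion. In this case we apply (2) to the $O$-torsion part of $\CF$, and (3) to its $O$-local part. So $\Phi$ is fully faithful. Its image contains the $O$-local and the $O$-torsion objects, by (1) and (2), and hence is all of $\bT$.
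\end{proof}

\sssec{(i) implies (iii)}

Since $s^r$ kills both cohomology modules of $\Gamma_R$, the element $s^{2r}$ acts by zero on $\Gamma_R$. We claim that it also acts by zero on $\Gamma_A$. The telescope presents $\Gamma_A$ as the fiber of a map of free $A$-modules, so
$\on{Hom}_A(\Gamma_A,\tau^{\leq -1}A)=0$. Hence the map
$$\on{Hom}_A(\Gamma_A,\Gamma_A)\simeq \on{Hom}_A(\Gamma_A,A)\to \on{Hom}_A(\Gamma_A,R)\simeq \on{Hom}_R(\Gamma_R,\Gamma_R)$$
is injective, and the claim follows.

\medskip

By \secref{sss:extension}, multiplication by $s$ extends to an endomorphism of the identity functor of $\IndCoh(Y)$. It is invertible on $O$-local objects, as one checks on the generators $\QCoh(O)^b$. The projection onto $U$-torsion objects is the extension
of the admissible functor $\Gamma_A\otimes_A-$. So $s^{2r}$ acts by zero on every $U$-torsion object. The vanishing in \lemref{l:criterion} follows, for every $Y$.

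\sssec{(iii) implies (i)}

This is a special case of the boundedness of complete torsion modules \cite{Bh}, and we argue directly. Apply \lemref{l:criterion} to $Y=\Spec(R)$, $\CF=R[s^{-1}]$ and $\CG=\bigoplus_nR/t^n$. By \thmref{t:universal}(b), we get
$\on{Ext}^1_R(R[s^{-1}],\CG)=0$. This means that for any $x_0,x_1,\ldots\in \CG$, the equations $y_i-sy_{i+1}=x_i$ have a solution in $\CG$.

\medskip

Suppose that (i) fails. Choose $n_0<n_1<\cdots$ with $s^i\notin t^{n_i}R$, and let $x_i$ be the generator of the summand $R/t^{n_i}$. For all $m$ we have
$$y_0=\sum_{i<m}s^ix_i+s^my_m.$$
Since $t$ divides $s$, taking $m\gg0$ shows that the component of $y_0$ in $R/t^{n_i}$ is $s^i\neq 0$. So $y_0$ has infinitely many non-zero components, which is impossible. This proves \propref{p:elementary} and \thmref{t:descent}. \qed

\begin{rem}
Let $V$ be a valuation ring of rank two over $k$, with prime ideals $0\subset \mathfrak p\subset \mathfrak m$. Take $t\in \mathfrak m-\mathfrak p$ and $0\neq s\in \mathfrak p$. Then $s\in \bigcap_nt^nV$, so \eqref{e:elementary} is a !-cover of $\Spec(V)$. It is not an
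h-cover, because neither piece surjects onto $\Spec(V)$. Covers of this shape are known from the arc-topology \cite{BM}.
\end{rem}

\end{document}
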